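\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A (= Theorem \ref{thm:A})}
\newtheorem*{thmB}{Theorem B (= Theorem \ref{thm:B})}
\newtheorem*{thmC}{Theorem C (= Theorem \ref{thm:C})}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{open}[theorem]{Open Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\NTIME}{\mathsf{NTIME}}
\newcommand{\PIT}{\mathrm{PIT}}
\newcommand{\LowPIT}{\mathrm{LowPIT}}
\newcommand{\Ax}{\mathrm{Ax}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\fdeg}{fdeg}
\DeclareMathOperator{\val}{val}

\title{The Ideal Proof System over a Single Field:\\
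Cook--Reckhow simulations capture PIT in positive characteristic, and give hitting sets over $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Refutations in the Ideal Proof System (IPS) are checked by Polynomial Identity Testing (PIT). Grochow (2023) showed that a Cook--Reckhow simulation of IPS on CNFs puts PIT over finite fields into $\NP$, provided that the simulation covers a whole family of exponentially large fields. He asked whether a single field, the same for IPS and for PIT, is enough.

We show that it is, for every finite field and indeed every finitely generated field of positive characteristic. Over these fields we also show that proofs can be translated in polynomial time if and only if PIT is in $\mathsf{P}$. Over $\Q$ we give a partial answer. A simulation of IPS$_\Q$ alone yields, for infinitely many sizes, hitting sets constructible in nondeterministic polynomial time for circuits of polynomial formal degree. If refutations may end in $1$ plus a sum of four squares, we get an exact equivalence over $\Q$ for polynomial formal degree.
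\end{abstract}

\section{Introduction}

A propositional proof system is expected to come with a fast deterministic way of checking its proofs. This requirement, due to Cook and Reckhow \cite{CR}, ties the lengths of proofs to the $\NP$ versus $\mathsf{coNP}$ problem. Algebraic proof systems that write polynomials monomial by monomial meet it easily. The situation changes when polynomials are written as circuits.

For a CNF $\varphi$ in variables $X$, let $\Ax_\varphi$ be the following list of \emph{axioms}. It contains $x^2-x$ for each variable. For each clause, it contains the product of $1-x$ over the positive literals $x$ and of $x$ over the negative literals $\neg x$.

\begin{definition}[Grochow \& Pitassi \cite{GP}]
Let $D(X,Y)$ be a circuit over a field $\F$, with one $Y$-variable per axiom. It \emph{derives} a polynomial $f$ from $\varphi$ if
\[
D(X,0)=0 \qquad\text{and}\qquad D(X,\Ax_\varphi)=f.
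\]
An \emph{IPS$_\F$ refutation} of $\varphi$ is a circuit that derives $1$.
\end{definition}

A CNF has a refutation exactly when it is unsatisfiable. Throughout, IPS means this proof system for Boolean \textsc{UNSAT}. Checking a refutation is an instance of $\PIT_\F$, the problem of deciding whether a circuit over $\F$ computes the zero polynomial. So if $\PIT_\F\in\NP$, some Cook--Reckhow system p-simulates IPS$_\F$.

Grochow \cite{Gro} studied the converse. He proved it for IPS as a refutation system for arbitrary polynomial equations. For CNFs, his main theorem \cite[Thm.~6.1]{Gro} needs a stronger hypothesis. To certify identities of size $n$ over $\F_q$, it uses one system that simulates IPS over all finite fields of size up to $\poly(q,2^n)$. It treats identities over $\Q$ through finite fields too, and draws no conclusion from a simulation of IPS$_\Q$. His Open Question~7.4 asks whether this mismatch can be removed. It has two parts.

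\begin{quote}
\textbf{Question 1:} For a fixed finite field $\F$, does a Cook--Reckhow simulation of IPS$_\F$ put $\PIT_\F$ into $\NP$?

\textbf{Question 2:} What derandomization follows from a Cook--Reckhow simulation of IPS$_\Q$?
\end{quote}

Translations between circuits and CNFs inside IPS appear in \cite{AGHT,ST,Gro} and, more recently, in work of Elbaz, Govindasamy, Lu and Tzameret \cite{EGLT}. We know of no earlier answer to either question.

\subsection{Main results}

Our first result answers Question 1. Call a p-simulation \emph{constructive} if the simulating proof can be computed in polynomial time.

\begin{thmA}
Let $\F$ and $\K$ be finitely generated fields of the same positive characteristic, for example $\F=\K=\F_q$.
\begin{enumerate}
\item $\PIT_\F\in\NP$ if and only if some Cook--Reckhow system p-simulates IPS$_\K$.
\item $\PIT_\F\in\mathsf{P}$ if and only if some Cook--Reckhow system constructively p-simulates IPS$_\K$.
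\end{enumerate}
\end{thmA}

This includes function fields over finite fields, a case also raised in \cite[Sec.~7.2]{Gro}.

Most of our work goes into Question 2. The \emph{weight} of a circuit is its bit-size plus its formal degree. \emph{Low-degree IPS} is IPS with refutations measured by weight. $\LowPIT$ is PIT for circuits whose formal degree is at most their bit-size.

\begin{thmB}
Suppose a Cook--Reckhow system p-simulates IPS$_\Q$, or even just low-degree IPS$_\Q$. Then for infinitely many $n$, hitting sets for $n$-variable circuits over $\Q$ of weight at most $n^2$ can be constructed in nondeterministic polynomial time. In particular, $\LowPIT_\F\in\mathsf{io}\text{-}\NP$ for every number field $\F$.
\end{thmB}

Here $\mathsf{io}\text{-}\NP$ consists of the languages that agree with an $\NP$ language on infinitely many input lengths. Theorem B falls short of the full equivalence over $\Q$ in two ways: it restricts the degree, and it holds only infinitely often. We can remove the second loss by strengthening the proof system. A \emph{real IPS refutation} consists of circuits $D,q_1,\dots,q_4$ over $\Q$ such that $D$ derives $1+q_1^2+\dots+q_4^2$.

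\begin{thmC}
\begin{enumerate}
\item $\LowPIT_\Q\in\NP$ if and only if some Cook--Reckhow system p-simulates low-degree real IPS.
\item $\LowPIT_\Q\in\NP$ if one Cook--Reckhow system p-simulates IPS$_{\F_p}$ for all primes $p$, with a single length bound polynomial in the proof size and in $p$.
\end{enumerate}
\end{thmC}

\begin{remark}
Part 2 recovers, for polynomial formal degree, the clause of \cite[Thm.~6.1]{Gro} about $\Q$. We do not rely on that clause, because its proof has a gap. Lemma 4.1 there asserts that a nonzero circuit of bit-size $s$ and degree $d$ stays nonzero modulo every prime above $\max\{2^s,d\}$. But coefficients can be doubly exponential in $s$. For instance, repeated squaring computes the prime $2^{82589933}-1$ with fewer than $60$ gates. So the argument does not exclude guessing a prime that divides every coefficient. The finite-field clause is unaffected.
\end{remark}

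\subsection{Proof technique for the main results}

All three theorems use one translation. Given a circuit $R$, we build a CNF saying that $R$ takes the value $1$, and this CNF has a short IPS refutation when $R\equiv0$ (Lemma~\ref{lem:cnf}).

\begin{proof}[Proof outline for Theorem A]
A nonzero polynomial may vanish on all of $\F_p^n$, which is why \cite{Gro} moves the proof system to an extension field. We move only the evaluation point. We evaluate the circuit in $\F_p[t]/\langle h\rangle$, treating the coefficients of $h$ and the coordinates of the point as new variables. A generic linear combination of the output coordinates is a circuit over $\F_p$. It is either identically zero or takes the value $1$ over $\F_p$.
\end{proof}

Over $\Q$ this fails, since we cannot divide by an unknown value. The obvious refutation of ``$C(x)\ne0$'' would have to finish by refuting $1+\sum_i2^ib_i=0$ for Boolean $b_i$. That is the binary value principle, which is hard for IPS$_\Q$ under the Shub--Smale hypothesis \cite{AGHT}.

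\begin{proof}[Proof outline for Theorem B]
From the simulation we get certificates for a weaker statement: the values of a circuit vanish modulo \emph{some} unknown prime (Lemma~\ref{lem:cong}). This does not certify an identity. It does certify a nondeterministic computation, provided the polynomials encoding the computation have small circuits, because our encoding is sound modulo every prime (Lemma~\ref{lem:arith}). By the nondeterministic time hierarchy, those polynomials must therefore be hard infinitely often. The generator of Guo, Kumar, Saptharishi and Solomon \cite{GKSS} turns them into hitting sets. We reprove its correctness, since we must control constants and formal degree (Lemma~\ref{lem:recon}).
\end{proof}

This plan follows the easy-witness method \cite{Kab,IKW,Wil}. Checking guessed algebraic circuits by identity tests is due to Kabanets and Impagliazzo \cite{KI}; see \cite{CGGM} for a recent fine-grained version. The difference here is that no sound identity test is available.

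\section{Preliminaries}

\subsection{Proof complexity}
A \emph{Cook--Reckhow system} is a polynomial-time map $\cP$ from strings onto the unsatisfiable CNFs. A preimage of $\varphi$ is a $\cP$-proof of $\varphi$. We say $\cP$ \emph{p-simulates} IPS$_\F$ if every $\varphi$ with a refutation $D$ has a $\cP$-proof of length $\poly(|\varphi|,|D|)$. For the low-degree systems, $|D|$ is replaced by the total weight of the refutation. We use one axiom per clause; by \cite[Lem.~2.4]{Gro}, a single axiom for the whole CNF gives an equivalent system.

\subsection{Fields and circuits}
A finitely generated field of characteristic $p$ is a finite extension of some $\F_p(s_1,\dots,s_m)$, where $m\ge0$. We fix a basis of this extension. A field element is given by its coordinates, each a quotient of explicitly listed polynomials. Elements of a number field are given by coordinates over $\Q$.

Circuits have leaves labeled by variables or constants, binary $+$ and $\times$ gates, and one output, to which every gate has a path.\footnote{The circuits of \cite{Gro} may also invert constant subcircuits. Over a finite field such gates can be evaluated away. Allowing them in refutations only strengthens the hypothesis of Theorem B.} We write $|C|$ for the bit-size of $C$. The \emph{formal degree} $\fdeg$ is $1$ at every leaf, including constants. It is the maximum over the two children at a sum gate, and their sum at a product gate. Thus $\deg C\le\fdeg(C)\le2^{|C|}$. The weight is $\|C\|=|C|+\fdeg(C)$. By padding, $\LowPIT\in\NP$ means that identities can be certified in time $\poly(\|C\|)$.

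A \emph{hitting set} for a class of circuits contains a non-root of every nonzero member. We often use the \emph{grid principle}: over an integral domain, a nonzero polynomial of degree less than $|I_j|$ in its $j$-th variable has a non-root in $I_1\times\dots\times I_k$.

\begin{lemma}\label{lem:basic}
Let $C$ be a circuit over $\Q$.
\begin{enumerate}
\item If all constants and inputs have absolute value at most $A\ge1$, then every gate value has absolute value at most $(2^{|C|}A)^{\fdeg(C)}$.
\item Let $M_0$ be the product of the denominators of the constants, and $M=M_0^{\fdeg(C)}$. In time $\poly(\|C\|)$ one can build a circuit for $M\cdot C$ with integer constants and formal degree at most $2\fdeg(C)$.
\item For any variable $\tau$ and any $j$, the coefficient of $\tau^j$ in $C$ has a circuit of weight $\poly(\|C\|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By induction, a gate $v$ of depth $\delta$ has absolute value at most $(2^\delta A)^{\fdeg(v)}$.

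(2) Scale each gate $v$ by $M_0^{\fdeg(v)}$. To do so, multiply each leaf by $M_0$. At a sum gate whose children have different formal degrees, multiply the lower one by the missing power of $M_0$, written as one constant.

(3) Interpolate at $\tau=0,\dots,\fdeg(C)$. The interpolation coefficients have bit-length $\poly(\fdeg(C))$.
\end{proof}

\section{From algebraic circuits to CNFs}

We first encode quadratic equations over the integers. Binary arithmetic inside IPS was developed in \cite{AGHT,Gro}. The version below needs only adders.

\begin{lemma}\label{lem:quad}
Given integer polynomials $Q_1,\dots,Q_m$ of degree at most $2$ in $r$ variables, and $B$ in unary, one can compute in polynomial time a 3-CNF $\varphi$ and integer linear forms $U=(U_1,\dots,U_r)$ in its variables, with the following properties.
\begin{enumerate}
\item Each $Q_j(U)$ is a combination of the axioms of $\varphi$ whose coefficients are integer polynomials of degree $O(1)$. These coefficients are computed too.
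\item If the $Q_j$ have a common integer zero in $(-2^B,2^B)^r$, then $\varphi$ is satisfiable.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{local equation} is an integer polynomial $E$ of degree at most $2$ in at most three Boolean variables. To impose $E=0$, we include, for each assignment $\alpha$ with $E(\alpha)\neq0$, the clause falsified exactly by $\alpha$. Its axiom is the multilinear indicator $\delta_\alpha$ of $\alpha$. The polynomial $E-\sum_\alpha E(\alpha)\delta_\alpha$ vanishes on the Boolean cube, so division by the monic polynomials $x^2-x$ leaves no remainder. It therefore suffices to write each $Q_j(U)$ as an integer linear combination of imposed local equations.

Put $U_i=\sum_{j<B}2^jb_{ij}-2^Bb_{iB}$. Add variables $o,\iota$ with $o=0$ and $\iota=1$. For each pair $b,b'$ of the bits, possibly equal, add a variable constrained to equal $bb'$. Modulo these local equations, $Q_j(U)$ is a difference $L^+-L^-$ of linear forms with nonnegative integer coefficients. Choose $h$ so that $2^h$ exceeds the sum of all these coefficients.

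For a vector $w$ of $h$ variables, let $\val(w)=\sum_{i<h}2^iw_i$. Each term $a\cdot v$ of $L^\pm$ is $\val(w)$ for a vector with entries in $\{v,o\}$. We add up these vectors as follows.

A half adder on bits $a,b$ introduces $s,c$ with $c=ab$ and $s=a+b-2ab$. These two local equations combine linearly to give $a+b=s+2c$. To add vectors $w$ and $w'$, use two half adders and one more local equation in each position:
\[
w_i+w'_i=s_i+2c_i,\qquad s_i+\kappa_i=w''_i+2c'_i,\qquad \kappa_{i+1}=c_i+c'_i,
\]
where $\kappa_0$ and $\kappa_h$ are the variable $o$. Summing with weights $2^i$ cancels the carries. Hence $\val(w)+\val(w')-\val(w'')$ is an integer combination of local equations.

Sum the terms of $L^+$ in this way, do the same for $L^-$, and equate the two results bit by bit. This gives (1). For (2), write the common zero in binary and carry out the additions. By the choice of $h$, nothing overflows.
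\end{proof}

The induction in the next proof is that of \cite[Lem.~3.1]{Gro}. We handle reduction modulo $p$ by a variable for the quotient.

\begin{lemma}\label{lem:cnf}
Let $R$ be an $n$-variable circuit over $\F_p$ or $\Q$. In the second case let an integer $A\geq1$ also be given. In time $\poly(|R|,\log p)$, respectively $\poly(\|R\|,\log A)$, one can compute a 3-CNF $\varphi$, a tuple $U$ of $n$ linear forms in its variables, and a circuit $D$ over the same field, such that:
\begin{enumerate}
\item $D$ derives $1-R(U)$ from $\varphi$, and $\fdeg(D)=O(\fdeg(R))$;
\item $\varphi$ is satisfiable if $R$ takes the value $1$ on $\F_p^n$, respectively on $\{-A,\dots,A\}^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Over $\F_p$, lift the constants to $\{0,\dots,p-1\}$ to get an integer circuit $R'$, and set $M=1$. Over $\Q$, let $R'=MR$ be given by Lemma~\ref{lem:basic}(2), and set $p=0$.

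Take an integer unknown $g_v$ for each gate $v$ of $R'$. Leaves with the same variable share their unknown. With further unknowns $q_v$, form the polynomials
\begin{align*}
Q_v&=g_v-c &&\text{if $v$ is the constant $c$},\\
Q_v&=g_v-(g_u\circ g_w)-pq_v &&\text{if $v=u\circ w$, where $\circ\in\{+,\times\}$},\\
Q_*&=g_{\mathrm{out}}-M.
\end{align*}
A point as in (2) gives a common integer zero. Over $\F_p$ its entries are less than $p$ in absolute value. Over $\Q$ they are bounded by Lemma~\ref{lem:basic}(1). Apply Lemma~\ref{lem:quad} with $2^B$ above this bound. This gives $\varphi$ and proves (2).

Let $U_v$ be the linear form for $g_v$, and let $U$ list the forms for the input variables. Let $f_v$ be the polynomial computed at $v$, evaluated at $U$. Lemma~\ref{lem:quad} gives circuits $e_v,e_*$ of formal degree $O(1)$ that derive $Q_v,Q_*$ evaluated at the linear forms. In our field the terms $pq_v$ vanish.

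Define $D_v=0$ at a variable leaf, $D_v=e_v$ at a constant leaf, and
\[
D_v=e_v+D_u+D_w\ \text{ if }v=u+w,\qquad
D_v=e_v+U_wD_u+f_uD_w\ \text{ if }v=u\times w.
\]
All the $f_u$ are read from one copy of $R'$. By induction $D_v$ derives $U_v-f_v$. The product case is the identity
\[
(U_v-U_uU_w)+U_w(U_u-f_u)+f_u(U_w-f_w)=U_v-f_uf_w.
\]
Since $\fdeg(U_w)\le2$ and $\fdeg(f_u)\le2\fdeg(u)$, the same induction gives $\fdeg(D_v)=O(\fdeg(v))$. Finally, $D=(D_{\mathrm{out}}-e_*)/M$ derives $1-R(U)$.
\end{proof}

\section{From nonzero polynomials to the value 1 over $\F_p$}

\begin{lemma}\label{lem:one}
Fix a finitely generated field $\F$ of characteristic $p>0$. In polynomial time one can turn a circuit $C$ over $\F$ into a circuit $C^*$ over $\F_p$ such that:
\begin{enumerate}
\item if $C\equiv0$, then $C^*\equiv0$;
\item if $C\not\equiv0$, then $C^*$ takes the value $1$ at a point with coordinates in $\F_p$.
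\end{enumerate}
For $\F=\F_p$, the prime may be part of the input.
\end{lemma}

\begin{proof}
\emph{Removing the constants.} Expand $C$ in the fixed basis of $\F$ over $\F_p(s_1,\dots,s_m)$. The coordinates $C_i$ can be computed gate by gate, using the multiplication table of the basis. With new variables $y_i$, the polynomial $\sum_iy_iC_i$ is zero exactly when $C$ is. Now regard the $s_i$ as variables, and compute a numerator and a denominator for each gate. Every denominator is a product of nonzero polynomials. So the output numerator is a circuit $C'$ over $\F_p$ with $C'\equiv0$ if and only if $C\equiv0$. Rename its variables $x_1,\dots,x_n$.

\emph{Evaluating in a generic extension.} Let $e=|C'|+1$, so that $p^e>\deg C'$. Take new variables $h_j,x_{ij},z_j$ for $0\le j<e$. The algebra
\[
\F_p[h_j,x_{ij}][t]\Big/\Big\langle t^e-\sum_{j<e}h_jt^j\Big\rangle
\]
is free over $\F_p[h_j,x_{ij}]$ with basis $1,t,\dots,t^{e-1}$. In coordinates, a sum or product costs $O(e^2)$ gates. No division is needed, as the modulus is monic. Evaluate $C'$ at $x_i=\sum_jx_{ij}t^j$, write the result as $\sum_jC'_jt^j$, and put
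\[
C^*=\sum_{j<e}z_jC'_j.
\]

If $C'\equiv0$, then every $C'_j$ is the zero polynomial. Otherwise choose $h_j\in\F_p$ making the modulus irreducible. The quotient becomes $\F_{p^e}$, over which $C'$ has a non-root by the grid principle. So some $C'_j$ is nonzero for suitable $x_{ij}\in\F_p$. Set $z_j$ to the inverse of that value and the other $z$-variables to $0$.
\end{proof}

\begin{theorem}\label{thm:A}
Let $\F,\K$ be finitely generated fields of characteristic $p>0$. Then $\PIT_\F\in\NP$ if and only if a Cook--Reckhow system p-simulates IPS$_\K$. Likewise, $\PIT_\F\in\mathsf{P}$ if and only if one does so constructively.
\end{theorem}

\begin{proof}
Suppose $\cP$ p-simulates IPS$_\K$. Given $C$ over $\F$, apply Lemma~\ref{lem:cnf} to $C^*$. In polynomial time we get a 3-CNF $\varphi$ and a circuit $D$ over $\F_p\subseteq\K$. If $C\equiv0$, then $D$ refutes $\varphi$. Otherwise $\varphi$ is satisfiable. Hence $C\equiv0$ if and only if $\varphi$ has a $\cP$-proof of length $\poly(|C|)$, and $\PIT_\F\in\NP$.

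If the simulation is constructive, run the translation on $(\varphi,D)$ for its allotted time, and accept if it returns a $\cP$-proof of $\varphi$. This decides $\PIT_\F$ in polynomial time.

Conversely, a circuit $D$ over $\K$ refutes $\varphi$ exactly when
\[
z_1D(X,0)+z_2\bigl(1-D(X,\Ax_\varphi)\bigr)\equiv0.
\]
Lemma~\ref{lem:one} for $\K$ turns this into an identity over $\F_p\subseteq\F$. If $\PIT_\F\in\NP$, let a $\cP$-proof of $\varphi$ consist of $\varphi$, $D$, and a witness for that identity. Map all other strings to a fixed unsatisfiable CNF. If $\PIT_\F\in\mathsf{P}$, no witness is needed, and the simulation is constructive.
\end{proof}

\section{From a simulation over $\Q$ to certified congruences}

\begin{lemma}\label{lem:cong}
Suppose $\cP$ p-simulates low-degree IPS$_\Q$. There is a nondeterministic algorithm that takes $k$-variable circuits $R_1,\dots,R_q$ over $\Q$ and an integer $d\geq1$, runs in time $\poly(\sum_i\|R_i\|,k,d)$, and behaves as follows.
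\begin{enumerate}
\item If every $R_i\equiv0$, it accepts.
\item If it accepts, there is a prime $\ell$, dividing no denominator of a constant in the circuits, such that $R_i(a)\equiv0\pmod\ell$ for all $i$ and all $a\in\{0,\dots,d-1\}^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use Lemma~\ref{lem:basic}(2) to get integer circuits $R'_i=M_iR_i$, and let $M=\prod_iM_i$. The primes dividing $M$ are exactly those dividing a denominator. By Lemma~\ref{lem:basic}(1), compute a polynomially bounded $B\geq1$ with $|R'_i(a)|<2^B$ on the grid $\{0,\dots,d-1\}^k$. With fresh variables $z_{ij}$ and fresh $k$-tuples $x_{ij}$, put
\[
R=M^{-B}\sum_{i=1}^q\sum_{j=1}^Bz_{ij}R'_i(x_{ij}),\qquad A=d+M^B+B4^B.
\]
Apply Lemma~\ref{lem:cnf} to $(R,A)$, obtaining $\varphi$ and a circuit $D$ of polynomial weight. The algorithm guesses and checks a $\cP$-proof of $\varphi$, within the length that the simulation guarantees for weight $\|D\|$. If every $R_i\equiv0$, then $D$ refutes $\varphi$, which proves (1).

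Suppose there is no prime as in (2). Then the values of the $R'_i$ on the grid are not all zero, and every prime factor of their greatest common divisor $g$ divides $M$. As $g<2^B$, it follows that $g\mid M^B$.

Start from a nonzero value $r_1$, and keep adding values that lower the running gcd. Each one at least halves it. So we reach values $r_1,\dots,r_h$ with gcd $g$ and $h\le B$. Write $M^B=\sum_jz_jr_j$ with integers $z_j$. Reducing $z_2,\dots,z_h$ modulo $r_1$ and adjusting $z_1$, we may assume $0\le z_j<2^B$ for $j\ge2$. Then $|z_1|\le M^B+B4^B$.

Thus $R$ takes the value $1$ at an integer point with entries bounded by $A$. So $\varphi$ is satisfiable and has no $\cP$-proof.
\end{proof}

\section{From computations to polynomial identities}

The \emph{height} of a rational polynomial is the least $h$ such that it can be written over a common denominator using integers of absolute value below $2^h$.

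\begin{lemma}\label{lem:arith}
Fix $m\ge1$, and put $k=2m$ and $d=n^k$. Let $L$ be a unary language accepted by a one-tape nondeterministic machine in time $o(d^m)$. For large $n$, one can write down in time $O(d^2)$ a list of $O(1)$ expressions
\[
R_\Phi=\Phi-\sum_{j=1}^kZ_{\Phi,j}(z_j)\,H_{\Phi,j}(z)
\]
in $O(1)$ unknown $k$-variable polynomials $W_\sigma$ and $H_{\Phi,j}$. Each $Z_{\Phi,j}$ is a product of distinct factors $z_j-c$ with $c\in\{0,\dots,d-1\}$. Each $\Phi$ is either $\sum_\sigma W_\sigma(z)-1$, or a product of at most six shifts $W_\sigma(z+v)$ by integer vectors with entries bounded by $d$. Moreover:
\begin{enumerate}
\item From any accepting computation on $1^n$, one can compute in time $\poly(n)$ rational polynomials, of degree and height at most $d^3$, that make every $R_\Phi$ identically zero.
\item If, for some prime $\ell$, there are polynomials over $\F_\ell$ that make every $R_\Phi$ vanish at all points of $\{0,\dots,d-1\}^k$, then $1^n\in L$.
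\end{enumerate}
The constants in $O(\cdot)$, and the polynomial in (1), may depend on $m$ and the machine.
\end{lemma}

\begin{proof}
Let $T=d^m$. Assume that the machine, on accepting, returns to the left end and idles in state $q_{\rm acc}$. We use the Cook--Levin tableau \cite[Sec.~7.4]{Sip}. There are a fixed alphabet and a fixed list of forbidden $2\times3$ patterns such that $1^n\in L$ if and only if a $T\times T$ array can be filled with no forbidden pattern and with these prescribed entries:
\begin{itemize}
\item row $0$ is $\#\,q_0\,1^n$, followed by blanks and a final $\#$;
\item columns $0$ and $T-1$ contain only $\#$;
\item cell $(T-1,1)$ contains $q_{\rm acc}$.
\end{itemize}

Index a cell by the base-$d$ digits of its row and column, a point $a\in\{0,\dots,d-1\}^k$. Split the digits into the six intervals
\[
\{0\},\quad\{1\},\quad\{2,\dots,n+1\},\quad\{n+2,\dots,d-3\},\quad\{d-2\},\quad\{d-1\}.
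\]
Their products partition the cells into $6^k$ \emph{boxes}. The box of a cell determines its prescribed symbol, if it has one. It determines whether the $2\times3$ window with that top-left corner fits in the array. It also determines all carries made in adding $1$ to the row, or $1$ or $2$ to the column. So the window at $a$ consists of cells $a+v_1,\dots,a+v_6$, where the $v_i$ depend only on the box.

For each box $I_1\times\dots\times I_k$, take the following constraints $\Phi$:
\begin{itemize}
\item $\sum_\sigma W_\sigma(z)-1$, summed over the alphabet;
\item $W_\sigma(z)$, whenever a symbol other than $\sigma$ is prescribed;
\item $\prod_{i=1}^6W_{\sigma_i}(z+v_i)$ for each forbidden pattern $(\sigma_i)$, if the window fits.
\end{itemize}
Constraints from different boxes count as different. Set $Z_{\Phi,j}=\prod_{c\in I_j}(z_j-c)$. This is the usual way to express vanishing on a box \cite{Alon,BS}.

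For (2), the $Z_{\Phi,j}$ vanish on the box of $\Phi$, so $\Phi$ vanishes there too. By the first constraint, we can choose for each cell $a$ a symbol $\sigma$ with $W_\sigma(a)\ne0$ in $\F_\ell$. The other constraints say that these symbols form a valid tableau. This argument does not require distinct cells to be distinct modulo $\ell$.

For (1), let $W_\sigma$ interpolate the indicator of $\sigma$ in the tableau, with individual degrees below $d$. Then each $\Phi$ vanishes on its box. Divide it successively by the monic polynomials $Z_{\Phi,1},\dots,Z_{\Phi,k}$, and let the $H_{\Phi,j}$ be the quotients. The final remainder is zero by the grid principle. All degrees are $O(d)$.

By Lagrange's formula, $(d-1)!^kW_\sigma$ and $(d-1)!^{6k}\Phi$ are integer polynomials whose coefficients have absolute sum $2^{O(d\log d)}$. Each of the $O(d)$ steps of long division multiplies that sum by at most $1+d^d$. So all heights are $O(d^2\log d)$, which is at most $d^3$ for large $n$.
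\end{proof}

\section{From failed hitting sets to small circuits}

For $P\in\Q[z_1,\dots,z_k]$, let $\Delta_i(z,y)$ be the coefficient of $t^i$ in $P(z+ty)$. The generator of \cite{GKSS} is $\mathrm{Gen}_P=(\Delta_0,\dots,\Delta_{n-1})$. That paper shows that if a small nonzero circuit vanishes on $\mathrm{Gen}_P$, then $P$ has a circuit with few gates. We need the same conclusion for weight.

\begin{lemma}\label{lem:recon}
There is an absolute integer constant $c_0\geq 1$ with the following property. Let $C(x_0,\dots,x_{n-1})$ be a circuit over $\Q$ with $C\not\equiv0$ and $C\circ\mathrm{Gen}_P\equiv0$. Let $N\ge2$ bound each of $\|C\|$, $k$, $n^k$, and the degree and height of $P$. Then $P$ has a circuit of weight at most $N^{c_0}$.
\end{lemma}

\begin{proof}[Proof idea]
Along lines, $P$ satisfies a differential equation, which we solve by power series (cf.\ \cite{Kop,GKSS}). We remove the divisions by Strassen's method \cite{Str}. The point to check is that the formal degree grows only linearly during the recursion.
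\end{proof}

\begin{proof}
Call a circuit \emph{small} if its weight is $N^{O(1)}$, with an absolute exponent. We may assume $P\ne0$. Let $\delta=\deg P$.

\emph{Step 1: a nondegenerate equation.} Let $r$ be least such that
\[
C(\Delta_0,\dots,\Delta_r,x_{r+1},\dots,x_{n-1})\equiv0.
\]
By the grid principle, fix $x_{r+1},\dots,x_{n-1}$ in $\{0,\dots,N\}$ so that the resulting circuit $C_1$ has $C_1(\Delta_0,\dots,\Delta_{r-1},x_r)\not\equiv0$. This polynomial in $x_r$ has $\Delta_r$ as a root, of some multiplicity $\mu\ge1$.

Let $G$ be the coefficient of $\tau^{\mu-1}$ in $C_1(x_0,\dots,x_{r-1},x_r+\tau)$. Then $G'=\partial G/\partial x_r$ is $\mu$ times the coefficient of $\tau^\mu$. Both have small circuits by Lemma~\ref{lem:basic}(3), and
\[
G(\Delta_0,\dots,\Delta_r)\equiv0,\qquad G'(\Delta_0,\dots,\Delta_r)\not\equiv0.
\]
The second polynomial has degree at most $N^2$. Choose a non-root $(a,b)\in\{0,\dots,N^2\}^{2k}$.

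\emph{Step 2: the recursion.} Write $P(a+ty)=\sum_mu_m(y)t^m$. Each of $u_0,\dots,u_r$ has at most $n^k$ monomials and height $N^{O(1)}$, so it has a small circuit. Hence so does $S=G'(u_0,\dots,u_r)$, and $S(b)\ne0$.

Expanding $P(a+(t+\tau)y)$ in $\tau$ gives
\begin{equation}\label{eq:series}
\Delta_\nu(a+ty,y)=\sum_{i\ge0}\binom{\nu+i}{\nu}u_{\nu+i}\,t^i\qquad(0\le\nu\le r).
\end{equation}
The polynomial $G$ vanishes on these series. Fix $j\ge1$. Up to order $t^j$, the term $u_{r+j}$ occurs only in the last series, at $t^j$. Comparing coefficients of $t^j$ therefore gives
\begin{equation}\label{eq:rec}
\binom{r+j}{r}S\,u_{r+j}+E_j(u_0,\dots,u_{r+j-1})=0.
\end{equation}
Here $E_j$ is the coefficient of $t^j$ when $G$ is applied to the series \eqref{eq:series}, truncated after $t^j$ and with $u_{r+j}$ replaced by $0$. We compute $E_j$ by replacing each gate of $G$ with gates for its first $j+1$ coefficients. This takes bit-size $N^{O(1)}$ for $j\le\delta$.

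Let $I=\langle y_1-b_1,\dots,y_k-b_k\rangle$ and
\[
\tilde S=\frac1{S(b)}\sum_{i=0}^\delta\Bigl(1-\frac S{S(b)}\Bigr)^i.
\]
Then $S\tilde S\equiv1\pmod{I^{\delta+1}}$. The number $S(b)$ has $N^{O(1)}$ bits by Lemma~\ref{lem:basic}, so $\tilde S$ has a small circuit. Put $\tilde u_m=u_m$ for $m\le r$, and
\[
\tilde u_{r+j}=-\binom{r+j}{r}^{-1}\,\tilde S\cdot E_j(\tilde u_0,\dots,\tilde u_{r+j-1})\qquad(1\le j\le\delta-r).
\]
By \eqref{eq:rec} and induction, $\tilde u_m\equiv u_m\pmod{I^{\delta+1}}$. Each step reuses the earlier ones, so the total bit-size is $N^{O(1)}$.

\emph{Step 3: formal degree.} Put
\[
\lambda=1+\max_{m\le r}\fdeg(u_m),\qquad \Lambda=\lambda\fdeg(G)+\fdeg(\tilde S)+2.
\]
We claim that $\fdeg(\tilde u_{r+j})\le(2j-1)\Lambda-1$. Assume this for all smaller $j$. Define
\[
\omega(0)=0,\qquad\omega(i)=2i-1\ \ (0<i<j),\qquad\omega(j)=2j-2.
\]
Then $\omega(i)+\omega(i')\le\omega(i+i')$ whenever $i+i'\le j$. We show that in the circuit for $E_j$, the coefficient of $t^i$ at a gate $v$ of $G$ has formal degree at most
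\begin{equation}\label{eq:fd}
\lambda\fdeg(v)+\omega(i)\Lambda.
\end{equation}

At a leaf, this coefficient is a constant or a constant times some $\tilde u_m$. If it is a constant or $m\le r$, its formal degree is at most $\lambda$. Otherwise $m=r+j'$ with $1\le j'\le\min\{i,j-1\}$, and its formal degree is at most $(2j'-1)\Lambda\le\omega(i)\Lambda$. Sum gates preserve \eqref{eq:fd}, and product gates preserve it by the inequality for $\omega$.

Thus $E_j(\tilde u_0,\dots,\tilde u_{r+j-1})$ has formal degree at most $\lambda\fdeg(G)+(2j-2)\Lambda$. Multiplying by $\tilde S$ and one constant proves the claim.

\emph{Step 4: truncation.} We now have a small circuit for $\tilde P=\sum_{m\le\delta}\tilde u_m$, and $\tilde P\equiv P(a+y)\pmod{I^{\delta+1}}$. Since $P$ has degree $\delta$, the polynomial $P(a+y)$ is the sum of the coefficients of $\tau^0,\dots,\tau^\delta$ in $\tilde P(b+\tau(y-b))$. Apply Lemma~\ref{lem:basic}(3) and substitute $y=z-a$.
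\end{proof}

\section{Main theorems over $\Q$}

We use the hierarchy theorem of \v{Z}\'ak \cite{Zak} in the following form: for integers $a>b\ge1$, some unary language lies in $\NTIME(n^a)\setminus\NTIME(n^b)$.

\begin{theorem}\label{thm:B}
Suppose a Cook--Reckhow system p-simulates low-degree IPS$_\Q$. Then there is a nondeterministic polynomial-time machine with the following property for infinitely many $n$. It accepts $1^n$, and on every accepting path it prints a hitting set for the $n$-variable circuits over $\Q$ of weight at most $n^2$. Consequently $\LowPIT_\F\in\mathsf{io}\text{-}\NP$ for every number field $\F$.
\end{theorem}

\begin{proof}
\emph{A fast algorithm.} Let $m,k,d,L$ be as in Lemma~\ref{lem:arith}; we choose them below. On input $1^n$, guess circuits over $\Q$ of weight at most $d^{3c_0}$ for all the $W_\sigma$ and $H_{\Phi,j}$. Assemble circuits for the $R_\Phi$, of total weight $O(d^{3c_0+1})$, and run the algorithm of Lemma~\ref{lem:cong} on them.

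If it accepts, the guessed circuits can be reduced modulo the prime $\ell$ of that lemma, and Lemma~\ref{lem:arith}(2) gives $1^n\in L$. The running time is $O(d^c)$ for an integer $c\geq1$ that depends only on $c_0$ and the simulation. The choice of $m$ and $L$ affects only the constant factor.

Now set $m=2c+3$ and $k=2m$, and choose a unary language
\[
L\in\NTIME(n^{k(c+1)})\setminus\NTIME(n^{kc}).
\]
A one-tape machine accepts $L$ in time $O(d^{2c+2})=o(d^m)$, as required. The fast algorithm runs in time $O(n^{kc})$ and accepts only members of $L$. So it must reject $1^n$ for infinitely many $n$ with $1^n\in L$. Call such $n$ \emph{good}.

\emph{The hitting set.} On input $1^n$, our machine guesses an accepting computation for $L$, and rejects if the guess is wrong. It computes the $O(1)$ polynomials of Lemma~\ref{lem:arith}(1). For each of them, say $P$, it prints the values of $\mathrm{Gen}_P$ on $\{0,\dots,d^4\}^{2k}$. Since $k$ is fixed, this takes polynomial time.

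Let $n$ be large and good, so that the machine has an accepting path. Suppose that on some accepting path, a nonzero circuit $C$ of weight at most $n^2$ vanishes on all printed points. For each $P$, the polynomial $C\circ\mathrm{Gen}_P$ has degree at most $n^2d^3\le d^4$, so it is identically zero. Lemma~\ref{lem:recon} with $N=d^3$ then gives every $P$ a circuit of weight at most $d^{3c_0}$. When the fast algorithm guesses these circuits, every $R_\Phi$ is identically zero, so it accepts. This contradicts the goodness of $n$.

\emph{Identity testing.} Given a circuit $C$ over $\F$ of bit-size $n$, check that $\fdeg(C)\le n$. Run the machine on $1^n$, and accept if it accepts and $C$ vanishes on every printed point. The coordinates of $C$ in a fixed basis of $\F$ over $\Q$ have circuits of weight $O(n\log n)\le n^2$. A rational non-root of one coordinate is a non-root of $C$. So this test is correct for all large good $n$.
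\end{proof}

\begin{theorem}\label{thm:C}
\begin{enumerate}
\item $\LowPIT_\Q\in\NP$ if and only if a Cook--Reckhow system p-simulates low-degree real IPS.
\item Suppose that for all primes $p$, every $\varphi$ with an IPS$_{\F_p}$ refutation $D$ has a proof of length $\poly(|\varphi|,|D|,p)$ in one fixed Cook--Reckhow system. Then $\LowPIT_\Q\in\NP$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:basic}(2), we may assume that the circuit $C$ to be tested has integer constants. If $C\not\equiv0$, then $C(a)\ne0$ for some $a\in\{0,\dots,\fdeg(C)\}^n$. By Lemma~\ref{lem:basic}(1), we can compute $B=\poly(\|C\|)$ such that $2^B$ exceeds $\fdeg(C)$ and all values of $|C|$ on this grid.

(1) Apply Lemma~\ref{lem:cnf} to
\[
R=C(x)^2-w_1^2-w_2^2-w_3^2-w_4^2,\qquad A=2^B.
\]
If $C\equiv0$, then $D$ derives $1$ plus the squares of four linear forms. This is a real refutation of polynomial weight. If $C(a)\neq0$, then $C(a)^2-1$ is a sum of four integer squares by Lagrange's theorem, so $\varphi$ is satisfiable. Given a simulation, guessing a short proof of $\varphi$ is therefore an $\NP$ algorithm.

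Conversely, real IPS is complete because it contains IPS$_\Q$. It is sound because a satisfying assignment would give $0=1+\sum_iq_i^2$ in $\Q$. Checking a real refutation means checking two identities, of weight polynomial in $|\varphi|$ and the weight of the refutation. Attaching $\NP$ witnesses for their padded versions gives a Cook--Reckhow system.

(2) The product of the first $B$ primes is at least $2^B$, so it cannot divide a nonzero value $C(a)$ on the grid. Hence $C\equiv0$ if and only if $C$ is the zero polynomial modulo each of these primes. The primes are at most $\poly(B)$, and Lemmas~\ref{lem:cnf} and~\ref{lem:one} are uniform in $p$. So each of the $B$ identities can be certified as in Theorem~\ref{thm:A}.
\end{proof}

\section{Future directions and open questions}

\subsection{PIT axioms over one field}
Grochow \cite[Sec.~7.1]{Gro} proposes to put PIT into $\NP$ by finding short proofs of the PIT axioms of \cite{GP}, in a sufficiently strong Cook--Reckhow system. His corollary needs such proofs for circuits that solve PIT over exponentially large fields. By Theorem A, proofs for the single field $\F_p$ suffice. They would give a simulation of IPS$_{\F_p}$ \cite[Thm.~7.2]{Gro}, and hence $\PIT_\F\in\NP$ for every finitely generated $\F$ of characteristic $p$.

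\subsection{Open questions}

\begin{open}
Does a Cook--Reckhow simulation of IPS$_\Q$ put $\LowPIT_\Q$ into $\NP$ at all input lengths?
\end{open}

The only step of Theorem B that loses input lengths is the appeal to the hierarchy theorem.

\begin{open}
Does such a simulation put $\PIT_\Q$ into $\NP$ with no bound on the formal degree?
\end{open}

A positive answer would also compare PIT across characteristics. An IPS$_\Q$ refutation remains a refutation modulo any prime that divides none of its denominators. So IPS$_\Q$ has a Cook--Reckhow simulation as soon as PIT over $\F_p$, with $p$ part of the input, is in $\NP$. A positive answer would turn this finite-field hypothesis into short certificates that a straight-line program computes the integer $0$. We know of no such reduction.

\end{document}
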